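\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ft{{\mathfrak{t}}}
\newcommand\su{{\mathfrak{su}}}
\newcommand\sE{{\mathcal{E}}}
\newcommand\sG{{\mathcal{G}}}
\newcommand\sH{{\mathcal{H}}}
\newcommand\sO{{\mathcal{O}}}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\ch{\operatorname{ch}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\PD{\operatorname{PD}}
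\newcommand\ev{{\mathrm{ev}}}

\begin{document}
\title[Degeneracy loci of Dirac operators]
{A short proof of Leness's formula for degeneracy loci of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T. Leness, \cite{Leness}, expressed the rational Poincar\'e dual of the locus of
anti-self-dual connections whose Dirac operator has a kernel as an explicit polynomial
in $\mu$-classes. We give a simpler proof, in which the generating function is read off
from a second-order Taylor expansion of $\cos\sqrt{s}$. The proof needs the index
theorem only for a single operator, and it uses neither Koschorke's classes nor the
cohomology ring of the space of connections.
\end{abstract}

\maketitle

\section{Introduction}
The spin invariants of V. Pidstrigach and A. Tyurin, \cite{PT}, are obtained by
evaluating $\mu$-classes on a subspace of the moduli space which defines the Donaldson
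invariants. A comparison of the two invariants therefore begins with the cohomology
class dual to that subspace. Extending results of R. Leung, \cite{Leung}, T. Leness
computed this class in \cite{Leness}. The purpose of this note is to give a simpler
proof of his formula.

Let $E$ be a rank-two Hermitian bundle over a smooth, closed, connected, oriented
four-manifold $X$, with $c_1(E)=w$ and $p_1(\su(E))=-4\ka$. Write $M^w_\ka$ for the
moduli space of irreducible, projectively anti-self-dual connections on $E$. A
spin$^u$ structure $\ft$, formed from $E$ and a spin$^c$ structure, assigns to each
connection $A$ a Dirac operator $D_A$ of complex index $n_a(\ft)$. Put $\La=c_1(\ft)$.
When $n_a(\ft)\le 0$ and the perturbations are generic, the condition
$\dim\Ker D_A=1$ cuts out a submanifold $J^{\La,w}_\ka\subset M^w_\ka$. Our conventions
for its orientation and its dual class are given in \S\ref{subsec:Locus}.

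\begin{thm}[{\cite[Thm. 1.1]{Leness}}]
\label{thm:Main}
Assume that $b_1(X)=0$ and $n=n_a(\ft)\le 0$, and put $r=1-n$. In every compact,
codimension-zero submanifold $K\subset M^w_\ka$, the rational Poincar\'e dual of
$J^{\La,w}_\ka$ equals
\begin{equation}
\label{eq:Main}
(-1)^r\sum_{i+2j+2k=r} f_{i,2j,2k}\,\mu(\ft)^i\,\Om^j\,\wp^k .
\end{equation}
Here $\wp$ is the $\mu$-class of a point, $\mu(\ft)$ and $\Om$ are defined in
\eqref{eq:MuClasses}, and the coefficients are those of the power series
$$
F(x,y,z)=\sum_{i,j,k\ge 0} f_{i,2j,2k}\,x^iy^{2j}z^{2k}
=\exp\left(\tfrac12 xJ_1(z)+\tfrac14 y^2J_2(z)+J_3(z)\right),
$$
where
\begin{align*}
J_1(z)&=z^{-1}\tan^{-1}(z),\\
J_2(z)&=z^{-3}\left(z-\tan^{-1}(z)\right),\\
J_3(z)&=-\tfrac12 n\ln(1+z^2)+\ka\left(z^{-1}\tan^{-1}(z)-1\right).
\end{align*}
They are also determined by $f_{0,0,0}=1$ and the recursion \eqref{eq:Recursion}.
\end{thm}

As in \cite{Leness}, we identify the dual class with a Chern class of an index bundle
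and obtain that class from the Chern character. The proof in \cite{Leness} quotes
Koschorke's theory of characteristic classes for Fredholm operators, \cite{Koschorke},
the index theorem for families, \cite{AS4}, and the computation of the cohomology ring
of the space of connections. It then expands the Chern character of a universal bundle
power by power, collects the result by degree, and sums the series produced by Newton's
identities.

We need none of those three results, and we replace the expansion by the identity
\begin{equation}
\label{eq:Key}
\ch(\Ind D)=n\,g(\wp)+\mu(\ft)\,g'(\wp)+(\Om-4\ka\wp)\,g''(\wp),
\qquad g(s)=\cos\sqrt{s}.
\end{equation}
This is Taylor's formula, which stops at second order because $X$ has dimension four.
Up to signs, erasing a factorial from each coefficient of $g$, $g'$ and $g''$ turns
\eqref{eq:Key} into $\ln F$.

The supporting arguments are adapted from known ones. Lemma \ref{lem:Porteous} is a case
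of Porteous's formula, \cite{Porteous}, and we prove it by the usual passage to a
projective bundle; compare \cite[Ch. 14]{Fulton} and, for Dirac operators,
\cite{LiLiu} and \cite[\S 5]{BK}. Lemma \ref{lem:Product} is the folklore observation
that the K\"unneth theorem computes the index of a product family. Lemma \ref{lem:Lift}
is a compact, finite-dimensional version of \cite[Lemma 3.2]{Leness}. In
\S\ref{sec:Compare}, we compare the formula with a case which can be computed directly.

\section{Preliminaries}
\label{sec:Prelim}
Homology and cohomology have rational coefficients, and $b_1(X)=0$ throughout. We fix a
point $x_0\in X$ and write $\om=\PD[x_0]\in H^4(X)$. Pullbacks from the factors of a
product are left implicit.

\subsection{The moduli space}
Fix a Riemannian metric on $X$ and a unitary connection on $\det E$. Let $\sG$ be the
group of unitary automorphisms of $E$ with determinant one. Let $\tilde M$ be the space
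of unitary connections $A$ on $E$ which induce the fixed connection on $\det E$, satisfy
$(F_A^+)_0=0$, and have stabilizer $\{\pm1\}$ in $\sG$. By elliptic regularity, we may
work with smooth connections and automorphisms. As in \cite{Leness}, the metric is
generic, so that $M=M^w_\ka=\tilde M/\sG$ is a smooth manifold. The map $\tilde M\to M$
is a principal $\sG/\{\pm1\}$-bundle; see \cite[Ch. 4]{DK}.

Since $-1$ acts trivially on $\su(E)$, the quotient $\FF=\tilde M\times_\sG\su(E)$ is a
vector bundle over $M\times X$. The $\mu$-classes are the slant products
$$
\mu(\beta)=-\tfrac14p_1(\FF)/\beta,\qquad \beta\in H_\bullet(X).
$$

\subsection{Dirac operators}
Let $W=W^+\oplus W^-$ be a spin$^c$ structure with a fixed spin$^c$ connection. The
spin$^u$ structure $\ft$ is the Clifford module $W\otimes E$, and
$\La=c_1(\ft)=c_1(W^+)+w$. The operator $D_A$ maps sections of $W^+\otimes E$ to
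sections of $W^-\otimes E$. It may include a perturbation by Clifford multiplication
with a fixed one-form, which affects no index or index bundle. Its index is
\begin{equation}
\label{eq:Index}
n=\tfrac14\left(\La^2-\sigma(X)\right)-\ka .
\end{equation}
Choose a basis $\{\beta_i\}$ of $H_2(X)$, let $(P^{ij})$ be the inverse of the
intersection matrix $(\beta_i\cdot\beta_j)$, and set
\begin{equation}
\label{eq:MuClasses}
\wp=\mu(x_0),\qquad \mu(\ft)=\mu(\PD[\La]),\qquad
\Om=\sum_{i,j}P^{ij}\mu(\beta_i)\mu(\beta_j).
\end{equation}

\subsection{The degeneracy locus}
\label{subsec:Locus}
Let $D$ be a smooth family of complex Fredholm operators of index $n\le0$ over a
manifold $Y$, and let $r=1-n$. The \emph{degeneracy locus} of $D$ is
$$
J=\{y\in Y:\dim\Ker D_y=1\}.
$$
We call $D$ \emph{transverse} if, at each $y\in J$, its derivative induces a surjection
\begin{equation}
\label{eq:Transverse}
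\delta_y:T_yY\to\Hom_\CC(\Ker D_y,\Coker D_y)\cong\CC^r .
\end{equation}
In that case $J$ is a submanifold of codimension $2r$, and $\delta_y$ identifies its
normal space with the target of \eqref{eq:Transverse}. The genericity assumed in Theorem
\ref{thm:Main} is that the family $D_A$ over $M$ is transverse. This is the standing
assumption of \cite[\S 2.3]{Leness}, where it is obtained from \cite{Feehan,Teleman}.

There are two natural orientations of the normal bundle. The \emph{direct} orientation
comes from the complex structure in \eqref{eq:Transverse}. The \emph{adjoint}
orientation comes in the same way from $\Hom_\CC(\Ker D_y^*,\Coker D_y^*)$. Taking
adjoints is conjugate-linear, so the two differ by $(-1)^r$. Theorem \ref{thm:Main} uses
the adjoint orientation, in agreement with \cite{Leness}, where Koschorke's formula is
applied to the operators $D_A^*$. For the direct orientation, one omits the factor
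$(-1)^r$ from \eqref{eq:Main}.

The locus $J$ need not be closed, since the kernel can jump further. Let $Y'$ be the
open set of interior points of $Y$ at which $\dim\Ker D_y\le1$. Then $J\cap Y'$ is
closed in $Y'$ and has a dual class $\PD[J\cap Y']\in H^{2r}(Y')$. As usual, the
\emph{Poincar\'e dual of $J$ in $Y$} means the extension of this class to $Y$. The
terminology presupposes that $2r$-cycles can be moved into $Y'$, so that an extension is
unique. This holds when the strata $\{\dim\Ker D_y=j\}$, $j\ge2$, have their expected
codimensions $2j(j-n)\ge4(r+1)$. Our proof that \eqref{eq:Main} is such an extension
makes no assumption on these strata.

\subsection{Index bundles and the Porteous formula}
Now let $Y$ be a compact manifold, possibly with boundary, and let $D:\sH^+\to\sH^-$ be
a smooth family of Fredholm operators of index $n$ between Hilbert bundles over $Y$. By
compactness, for large $m$ there is a bundle map $\psi:Y\times\CC^m\to\sH^-$ whose image
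spans every $\Coker D_y$. Then
$$
U=\{(\Phi,v)\in\sH^+\times\CC^m: D\Phi=\psi v\}
$$
is a vector bundle of rank $m+n$, which we take to be positive. The \emph{index bundle}
is $\Ind D=[U]-[\CC^m]\in K^0(Y)$. It is independent of $\psi$, additive, and homotopy
invariant, and it equals $[\Ker D]-[\Coker D]$ when the kernels have constant dimension;
see \cite[\S 5.1.3]{DK} or \cite[\S III.8]{LM}.

Let $p:\PP(U)\to Y$ be the bundle of lines in $U$, let $e=m+n$, and let
$\xi=c_1(\sO(1))$. Integration over the fibers satisfies
\begin{equation}
\label{eq:Segre}
p_*\,\xi^{e-1+i}=c_i(-U),\qquad i\ge0 .
\end{equation}
This standard formula follows by induction from $p_*\xi^{e-1}=1$ and the relation
$\sum_jc_j(U)\xi^{e-j}=0$ which defines the Chern classes, \cite[\S 20]{BottTu}.

\begin{lem}
\label{lem:Porteous}
If $n\le 0$ and $D$ is transverse then, for the direct orientation,
$\PD[J\cap Y']=c_r(-\Ind D)|_{Y'}$.
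\end{lem}

\begin{proof}
Work over $Y'$. The map $\phi:U\to\CC^m$, $\phi(\Phi,v)=v$, has the same kernel as $D$,
and $\psi$ identifies its cokernel with that of $D$. Differentiating $D\Phi=\psi v$ at a
point where $v=0$ gives $\dot D\Phi\equiv\psi\dot v$ modulo the image of $D$. Hence
$\phi$ and $D$ define the same map $\delta_y$.

Restricting $\phi$ to lines gives a section of $\sO(1)^{\oplus m}$ over $\PP(U)$. Its
zero set $Z$ consists of the lines $L=\Ker\phi_y$ with $y\in J\cap Y'$. At such a zero,
the derivative of the section along the fiber of $p$ is the complex-linear injection
$$
\Hom(L,U_y/L)\to\Hom(L,\CC^m)
$$
induced by $\phi_y$. Its cokernel is $\Hom(L,\Coker\phi_y)$, and the derivative of the
section induces the surjection $\delta_y$ from $T_yY$ to this cokernel. Thus the section
vanishes transversely, so $\PD[Z]=\xi^m$, and $p$ maps $Z$ diffeomorphically to
$J\cap Y'$, compatibly with the complex orientations of the fibers and the normal
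bundles. Since $m=e-1+r$, equation \eqref{eq:Segre} gives
\[
\PD[J\cap Y']=p_*\PD[Z]=p_*\xi^m=c_r(-U)=c_r(-\Ind D).\qedhere
\]
\end{proof}

\section{Chern classes of the index bundle}
\label{sec:Chern}
We use the index theorem in the following form.

\begin{thm}[{\cite{AS3}, \cite[App. D]{LM}}]
\label{thm:AS}
Put $\tau=e^{c_1(W^+)/2}\left(1-\tfrac18\sigma(X)\om\right)$. The Dirac operator $D_b$
of $W$ coupled to a complex vector bundle $b\to X$ has index
$\ind D_b=\langle\ch(b)\tau,[X]\rangle$.
\end{thm}

Let $Y$ be a compact manifold. A complex vector bundle $\sE\to Y\times X$, with
connections along the slices $\{y\}\times X$, defines a family of Dirac operators over
$Y$. Any two choices of connections are homotopic, so the index bundle depends only on
$\sE$. We denote it by $\Ind\sE$.

\begin{lem}
\label{lem:Product}
$\ch(\Ind\sE)=\left(\ch(\sE)\,\tau\right)/[X]$.
\end{lem}

\begin{proof}
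Both sides are additive in $\sE$, so they define linear maps on
$K^0(Y\times X)\otimes\QQ$. For a finite complex, the Chern character is an isomorphism
from $K^0\otimes\QQ$ to even cohomology, \cite{AH}. Because $b_1(X)=b_3(X)=0$, we have
$H^\ev(Y\times X)=H^\ev(Y)\otimes H^\ev(X)$. It therefore suffices to treat an exterior
product $\sE=a\boxtimes b$ of bundles $a\to Y$ and $b\to X$. The family is then
$1_a\otimes D_b$, whose index bundle is $(\ind D_b)[a]$, and Theorem \ref{thm:AS} gives
the result.
\end{proof}

The bundle $E$ need not descend to $M\times X$, because $-1\in\sG$ acts nontrivially on
it. To remove this stabilizer, let $\tilde K\subset\tilde M$ be the preimage of $K$, let
$S$ be the unit sphere in $E_{x_0}^{\oplus r}\cong\CC^{2r}$, and define
$$
Y=(\tilde K\times S)/\sG,\qquad \EE=(\tilde K\times S\times E)/\sG .
$$
Let $\pi:Y\to K$ be the projection.

\begin{lem}
\label{lem:Lift}
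The space $Y$ is a compact manifold, and $\EE\to Y\times X$ is a rank-two vector bundle
with $c_1(\EE)=w$ and $\su(\EE)=(\pi\times 1)^*\FF$. It carries a transverse family of
Dirac operators with degeneracy locus $\pi^{-1}(J^{\La,w}_\ka)$ and $Y'=\pi^{-1}(K')$.
The map $\pi^*:H^{2r}(K')\to H^{2r}(Y')$ is injective.
\end{lem}

\begin{proof}
The element $-1$ acts antipodally on $S$. Hence $\pi$ is a fiber bundle with fiber
$\RR\PP^{4r-1}$, the map $\tilde K\times S\to Y$ is a principal $\sG$-bundle, and $\EE$
is a vector bundle with the stated adjoint bundle. Its determinant is pulled back from
$X$, as $\sG$ acts trivially on $\det E$. Give the slice over the class of
$(A,v)\in\tilde K\times S$ the connection $A$. The resulting family is locally the
pullback of the family $D_A$ by the submersion $\pi$, which proves the second assertion.
The last follows from the Serre spectral sequence, since the fiber is connected and has
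no rational cohomology in degrees $1,\dots,4r-2$, and $4r-2\ge 2r$.
\end{proof}

We use the same symbols for the classes \eqref{eq:MuClasses} and their pullbacks to $Y$.
We can now prove \eqref{eq:Key}.

\begin{prop}
\label{prop:Key}
Let $g(s)=\cos\sqrt s=\sum_{k\ge0}(-s)^k/(2k)!$. Then
$$
\ch(\Ind\EE)=n\,g(\wp)+\mu(\ft)\,g'(\wp)+(\Om-4\ka\wp)\,g''(\wp).
$$
\end{prop}

\begin{proof}
Put $u=-\tfrac14p_1(\su(\EE))=c_2(\EE)-\tfrac14w^2$. The Chern roots of $\EE$ are
$\tfrac12w\pm\alpha$ with $\alpha^2=-u$, so $\ch(\EE)=2e^{w/2}g(u)$. By
\eqref{eq:Index}, $2e^{w/2}\tau=2+\La+(n+\ka)\om$. Lemma \ref{lem:Product} therefore
reads
\begin{equation}
\label{eq:Slant}
\ch(\Ind\EE)=\left(2+\La+(n+\ka)\om\right)g(u)\,/\,[X].
\end{equation}
The K\"unneth components of $u$ are determined by its slant products with $x_0$,
$\beta_i$ and $[X]$, which are $\wp$, $\mu(\beta_i)$ and $\ka$. Thus
$$
u=\wp+\theta+\ka\om,\qquad\text{where}\quad
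\theta=\sum_{i,j}P^{ij}\mu(\beta_i)\PD[\beta_j],
$$
and the definitions \eqref{eq:MuClasses} say that $\La\theta=\mu(\ft)\om$ and
$\theta^2=\Om\om$. As $X$ has dimension four, $(u-\wp)^2=\theta^2$ and $(u-\wp)^3=0$.
With $g$, $g'$ and $g''$ evaluated at $\wp$, Taylor's formula gives
$$
g(u)=g+g'\theta+\left(\ka g'+\tfrac12\Om g''\right)\om .
$$
Taking the coefficient of $\om$ in the product \eqref{eq:Slant}, we find
$$
\ch(\Ind\EE)=n\,g+\mu(\ft)\,g'+\Om\,g''+\ka\,(g+2g').
$$
Finally, $\cos\sqrt s$ satisfies the differential equation $g+2g'=-4sg''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
For every $V\in K^0(Y)$, the total Chern class satisfies
\begin{equation}
\label{eq:Log}
\ln c(-V)=\sum_{d\ge1}(-1)^d\,(d-1)!\,\ch_d(V).
\end{equation}
Indeed, both sides are additive, so by the splitting principle this is the series for
$-\ln(1+c_1)$ of a line bundle. Write the series for $g$ and its derivatives as
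\begin{gather*}
g(s)=1+\sum_{k\ge1}\frac{(-s)^k}{(2k-1)!\,(2k)},\qquad
g'(s)=-\frac12\sum_{k\ge0}\frac{(-s)^k}{(2k)!\,(2k+1)},\\
g''(s)=\frac14\sum_{k\ge0}\frac{(-s)^k}{(2k+1)!\,(2k+3)}.
\end{gather*}
In Proposition \ref{prop:Key}, the $k$-th terms of these series contribute to $\ch_d$
with $d=2k$, $2k+1$ and $2k+2$, respectively. In each case the displayed factorial is
$(d-1)!$, so \eqref{eq:Log} cancels it:
\begin{equation}
\label{eq:LogChern}
\begin{aligned}
\ln c(-\Ind\EE)
={}&n\sum_{k\ge1}\frac{(-\wp)^k}{2k}
+\frac{\mu(\ft)}2\sum_{k\ge0}\frac{(-\wp)^k}{2k+1}\\
&+\frac{\Om-4\ka\wp}4\sum_{k\ge0}\frac{(-\wp)^k}{2k+3}.
\end{aligned}
\end{equation}
With $z^2$ in place of $\wp$, the three sums are $-\tfrac12\ln(1+z^2)$, $J_1(z)$ and
$J_2(z)$. Since $J_3(z)=-\tfrac12n\ln(1+z^2)-\ka z^2J_2(z)$, this shows that
$c(-\Ind\EE)$ is the value of $F$ at $x=\mu(\ft)$, $y^2=\Om$, $z^2=\wp$.

The class \eqref{eq:Main} therefore pulls back to $(-1)^rc_r(-\Ind\EE)$ on all of $Y$.
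Over $Y'$, by Lemmas \ref{lem:Porteous} and \ref{lem:Lift}, this is also the pullback of
$\PD[J^{\La,w}_\ka\cap K']$ for the adjoint orientation. Because $\pi^*$ is injective on
$H^{2r}(K')$, the class \eqref{eq:Main} is the Poincar\'e dual of $J^{\La,w}_\ka$ in $K$.

To obtain the recursion, let $R=x\partial_x+y\partial_y+z\partial_z$, which multiplies
each monomial by its degree. The series in \eqref{eq:LogChern} give
$$
R\ln F=\sum_{l\ge1}(-1)^l
\left[\Big(n+\frac{2l\ka}{2l+1}\Big)z^{2l}-\frac{l\,y^2z^{2l-2}}{2(2l+1)}\right]
+\frac x2\sum_{l\ge0}(-1)^lz^{2l}.
$$
Comparing the coefficients of $x^iy^{2j}z^{2k}$ in $RF=F\cdot R\ln F$ yields
\begin{equation}
\label{eq:Recursion}
\begin{aligned}
(i+2j+2k)f_{i,2j,2k}
={}&\sum_{l=1}^{k}(-1)^l\Big(n+\frac{2l\ka}{2l+1}\Big)f_{i,2j,2k-2l}\\
&-\sum_{l=1}^{k+1}\frac{(-1)^l\,l}{2(2l+1)}f_{i,2j-2,2k-2l+2}\\
&+\sum_{l=0}^{k}\frac{(-1)^l}{2}f_{i-1,2j,2k-2l},
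\end{aligned}
\end{equation}
where a coefficient with a negative subscript is zero. This is the recursion of
\cite{Leness}. It determines all the coefficients from $f_{0,0,0}=1$, by induction on
$i+2j+2k$.
\end{proof}

\section{Comparing the formula with the split case}
\label{sec:Compare}
The following example is not needed for the proof, but it checks the signs and explains
why an inverse tangent appears. The derivation of \eqref{eq:LogChern} applies to any
compact family $\EE$ of copies of $E$ with $c_1(\EE)=w$, if the $\mu$-classes are defined
as slant products of $u$. Suppose that $E=L_+\oplus L_-$, let $H\to\CC\PP^N$ be the
hyperplane bundle, and take
$$
\EE=(H\boxtimes L_+)\oplus(H^{-1}\boxtimes L_-).
$$
Put $h=c_1(H)$ and $\la=\tfrac12\left(c_1(L_+)-c_1(L_-)\right)$. By Theorem
\ref{thm:AS}, the Dirac operators coupled to $L_\pm$ have indices
$n_\pm=\tfrac12(n\pm\la\cdot\La)$. Hence $\Ind\EE=n_+[H]+n_-[H^{-1}]$, and
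\begin{align*}
\ln c(-\Ind\EE)&=-n_+\ln(1+h)-n_-\ln(1-h)\\
&=-\tfrac12n\ln(1-h^2)-(\la\cdot\La)\tanh^{-1}(h).
\end{align*}
On the other hand, $u=-(h+\la)^2$, so that
$$
\wp=-h^2,\qquad \mu(\ft)=-2(\la\cdot\La)h,\qquad \Om=4\ka\wp,
$$
and \eqref{eq:LogChern} gives the same answer. Thus the first two terms of
\eqref{eq:LogChern} are already visible for a sum of line bundles, while the third is a
multiple of the class $\Om-4\ka\wp$, which vanishes for these split families.

The third term first contributes to Theorem \ref{thm:Main} when $n=-1$. For $n=0$ and
$n=-1$, the class \eqref{eq:Main} is, respectively,
$$
-\tfrac12\mu(\ft)\qquad\text{and}\qquad
\tfrac18\mu(\ft)^2+\tfrac12\wp+\tfrac1{12}(\Om-4\ka\wp).
$$
As in \cite{Leness}, these formulas concern compact subsets of $M^w_\ka$. Relating the
spin and Donaldson invariants also requires the contributions of the lower strata of the
Uhlenbeck compactification, for which we refer to \cite[\S 4]{Leness}.

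\end{document}
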